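\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Surfaces with small total curvature]{A short proof of the convergence theorem for surfaces in $\R^n$ with small total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Sun and Zhou for surfaces properly immersed in a ball of $\R^n$ with bounded area and $\int|A|^2\le4\pi\eps$, $\eps<1$. Such a surface, whatever its topology, carries a conformal flat metric uniformly comparable to the induced one. This follows from a holonomy inequality on the level sets of a Green function and needs no Hardy space theory. The flat metrics do not collapse, so the limit can be assembled from Euclidean disks. The lower bound on the isothermal radius, a hypothesis of the original theorem, turns out to hold automatically.
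\end{abstract}
\maketitle

\section{Introduction}

An immersion $F:\Sigma\to\R^n$ of a surface induces the metric $g=dF\otimes dF$ and has a second fundamental form $A$. We study limits of immersions under a bound on the total curvature
$$\int_\Sigma|A|^2\,d\mu_g .$$

When $A$ is bounded in $L^q$ with $q>2$, the surfaces are graphs over disks of a fixed size, and compactness is due to Langer \cite{L}. For $q=2$ this description fails. Simon \cite{LS} showed that small total curvature still gives graphs away from a small exceptional set, and Toro \cite{Toro} obtained bi-Lipschitz parametrizations. M\"uller and \v{S}ver\'ak \cite{MS} bounded the conformal factor by placing the curvature form in the Hardy space, and H\'elein \cite{H} did so with moving frames. The resulting estimate on a disk holds below the threshold $4\pi$, which is optimal for $n\ge4$; see \cite{KL,Sch}, and \cite{PT} for $n=3$.

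Sun and Zhou \cite{SZ} passed from disks to surfaces of arbitrary topology. To prevent collapse they assumed a lower bound on the following quantity.

\begin{defn}[\cite{SZ}]
The \emph{isothermal radius} $i_g(x)$ is the supremum of all $r$ for which the geodesic ball of radius $r$ about $x$ lies in the image of a conformal chart defined on the unit disk and centered at $x$.
\end{defn}

Their main result \cite[Theorem 1.2]{SZ} is the following theorem under the additional hypothesis $i_{g_k}(x)\ge i_0(R-|F_k(x)|)$ for a fixed positive function $i_0$. We prove it without that hypothesis.

\begin{thm}[Convergence theorem]\label{main}
Let $R,V>0$ and $0<\eps<1$. Let $F_k:(\Sigma_k,g_k)\to\R^n$ be smooth isometric immersions of open Riemann surfaces, with $F_k(p_k)=0$. Suppose that $M_k=F_k^{-1}(B_R)$ is connected, that $F_k:M_k\to B_R$ is proper, and that
$$\int_{M_k}|A_k|^2\,d\mu_{g_k}\le4\pi\eps,\qquad \mu_{g_k}(M_k)\le VR^2 .$$
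After passing to a subsequence, there are a connected Riemann surface $\Sigma$ with a continuous conformal metric $g$, a point $p\in\Sigma$, open sets $\Omega_1\subset\Omega_2\subset\cdots$ exhausting $\Sigma$, and smooth embeddings $\Phi_k:\Omega_k\to M_k$ with $\Phi_k(p)=p_k$, such that the following hold for all $q<\infty$.
\begin{enumerate}[$1)$]
\item \emph{(Intrinsic convergence)} $\Phi_k^*g_k\to g$ in $L^q_{loc}$. For each $r<R$ there is a compact set $S\subset\Sigma$ such that, for large $k$, $\Phi_k(S)$ contains the component of $F_k^{-1}(B_r)$ through $p_k$.
\item The complex structures converge: $\Phi_k^*J_k\to J$ in $C^\infty_{loc}$, and the transition maps of suitable holomorphic charts of $M_k$ converge to those of an atlas of $\Sigma$.
\item \emph{(Extrinsic convergence)} $F_k\circ\Phi_k$ converges weakly in $W^{2,2}_{loc}$ and strongly in $W^{1,q}_{loc}$ to a proper isometric immersion $F:(\Sigma,g)\to B_R$ with $F(p)=0$.
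\end{enumerate}
\end{thm}

As in \cite{SZ}, the limit is an isometric immersion in the sense that $dF\otimes dF=g$ almost everywhere. The statement in \cite{SZ} writes $\Phi_k:\Sigma\to\Sigma_k$, while the definition of pointed convergence and the gluing lemma there \cite[Definition 4.6, Lemma 4.7]{SZ} embed each compact set for large $k$. Theorem \ref{main} follows the definition. In Section \ref{global} we show that one may take $\Omega_k=\Sigma$ whenever $\Sigma$ has finite genus, and that globally defined embeddings need not exist otherwise.

The omitted hypothesis is a consequence of the others.

\begin{prop}\label{iso}
For each $\eps\in(0,1)$ there is $\alpha(\eps)>0$ with the following property. If an immersion $F$ of an open Riemann surface is proper over $B_R$ and has total curvature at most $4\pi\eps$ on $F^{-1}(B_R)$, then
$$i_g(x)\ge\alpha(\eps)\,(R-|F(x)|)\qquad\text{for all }x\in F^{-1}(B_R).$$
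\end{prop}

In \cite[Proposition 1.3]{SZ} a lower bound is obtained by blow-up, assuming an area bound and total curvature small in terms of that bound.

The proof in \cite{SZ}, which is the only earlier one we know, applies the M\"uller--\v{S}ver\'ak theorem in each chart and controls the remaining harmonic function by a contradiction argument. It then takes a Gromov--Hausdorff limit, glues charts inductively, and obtains properness from Zorn's lemma. We solve $-\Delta v=K$ once, on the whole surface, and work with the flat metric $e^{-2v}g$. Its charts are Euclidean disks, so no harmonic function is left to estimate. Its transition maps are rigid motions, so gluing is a convex combination. Properness comes from counting disks. Apart from textbook facts, we quote only the qualitative form of Wente's lemma, and only to see that the limit metric is continuous.

Several ideas are borrowed. Integration over the level sets of a Green function is Topping's method for Wente's inequality on arbitrary surfaces \cite{T}. We combine it with Lemma \ref{hol}, an elementary form of the isoperimetric inequality for the symplectic action of loops \cite[Section 4.4]{McS}, applied to the Gauss map. Passing to a comparable flat metric goes back to \cite{MS} and is used on annuli in \cite{SZ2}. That small total curvature forces injectivity is also known \cite{MS,SZ}. Section \ref{conv} is the flat case of the Cheeger--Gromov construction \cite[Chapter 10]{P}, with gluing by centers of mass as in \cite{Pe}.

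Section \ref{prelim} fixes notation. Section \ref{metric} constructs the flat metric and bounds its injectivity radius. Section \ref{conv} proves Theorem \ref{main}. Section \ref{appl}, which is not needed for that proof, contains Proposition \ref{iso} and the discussion of global embeddings.

\section{Preliminaries and Notations}\label{prelim}

We write $B_R$ for the open ball about $0$ in $\R^n$, and $D_r(z)$ for an open disk in $\C$, with $D_r=D_r(0)$. Surfaces are oriented, and a \emph{rigid motion} is a map $z\mapsto\alpha z+\beta$ with $|\alpha|=1$. By the Gauss equation, the Gauss curvature satisfies $|K|\le\frac12|A|^2$.

\subsection{Sobolev inequality}
Let $Q$ be a closed half-disk whose diameter is the segment $[a,b]$. For smooth $f:Q\to\R^n$, let $P$ be the mean of $Df$ over $Q$. The Poincar\'e inequality and the embedding $W^{2,2}\subset C^0$ give
\begin{equation}\label{sob}
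\frac1{|Q|}\int_Q|Df-P|+\frac{|f(b)-f(a)-P(b-a)|}{|b-a|}\le C_0\|D^2f\|_{L^2(Q)} .
\end{equation}
The constant $C_0$ is absolute, because all half-disks are similar and the inequality is scale invariant.

\subsection{Wente's lemma}
\begin{lemma}[\cite{W}; see {\cite[Section 3.1]{H}}]\label{wente}
Let $D$ be a disk and $a,b\in W^{1,2}(D,\R^n)$. If $v\in W^{1,2}(D)$ satisfies $\Delta v=\partial_1a\cdot\partial_2b-\partial_2a\cdot\partial_1b$ in the sense of distributions, then $v$ is continuous in $D$.
\end{lemma}

\section{$L^\infty$-estimate of the metric and flat coordinates}\label{metric}

In this section $M$ is a connected noncompact surface, and $F:M\to\R^n$ is a smooth immersion with $\int_M|A|^2d\mu_g\le4\pi\eps$, where $0<\eps<1$.

\subsection{A comparable flat metric}

\begin{lemma}\label{hol}
For every compact subsurface $W\subset M$ with smooth boundary,
$$\Big|\int_WK\,d\mu_g\Big|\le\frac{\pi\eps}{4\sin\pi\eps}\Big(\int_{\partial W}|A|\,ds\Big)^2 .$$
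\end{lemma}

\begin{proof}
Let $\gamma:[0,\ell]\to\partial W$ be a boundary component, parametrized by arc length. Take a parallel positive orthonormal frame $e_1,e_2$ along $\gamma$, viewed in $\R^n$, and put $Z=(e_1+\ii e_2)/\sqrt2\in\C^n$. Then $|Z|=1$ and $Z(\ell)=e^{\ii\theta}Z(0)$, where $\theta$ is the integral of the geodesic curvature of $\gamma$. The derivatives $e_j'=A(\gamma',e_j)$ are normal to the surface. Hence $|Z'|\le|A|/\sqrt2$, and $\langle Z',Z\rangle=0$ for the Hermitian product. It follows that
$$|e^{\ii\theta}-1|=\Big|\int_0^\ell\langle Z'(s),Z(0)-Z(s)\rangle\,ds\Big|\le\frac12\Big(\int_0^\ell|Z'|\Big)^2\le\frac14\Big(\int_\gamma|A|\Big)^2 .$$
By Gauss--Bonnet, $m=\int_WK\,d\mu_g$ equals $-\sum_\gamma\theta_\gamma$ modulo $2\pi$. Therefore
$$2\,|\sin(m/2)|=|e^{\ii m}-1|\le\sum_\gamma|e^{\ii\theta_\gamma}-1|\le\frac14\Big(\int_{\partial W}|A|\Big)^2 .$$
Finally $|m|/2\le\pi\eps<\pi$, so concavity of the sine gives $2|\sin(m/2)|\ge|m|\sin(\pi\eps)/(\pi\eps)$.
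\end{proof}

We define two constants depending only on $\eps$:
$$\Lambda=\exp\Big(\frac{\pi^2\eps^2}{\sin\pi\eps}\Big),\qquad E=4\pi\eps\Lambda^2(1+2\log\Lambda).$$

\begin{prop}\label{flat}
There is a smooth flat metric $h$ on $M$ such that
$$g=e^{2v}h,\qquad |v|\le\log\Lambda,\qquad \int_M|\nabla_h^2F|_h^2\,d\mu_h\le E .$$
\end{prop}

\begin{proof}
Let $\Omega\subset M$ be a compact connected subsurface with smooth boundary. The boundary is nonempty, so we can solve $-\Delta_gv=K$ in $\Omega$ with $v=0$ on $\partial\Omega$. Let $G$ be the Dirichlet Green function with pole at an interior point $x$. Almost every $t>0$ is a regular value of $G$, and then $\int_{\{G=t\}}|\nabla G|\,ds=1$. By Cauchy--Schwarz,
$$\Big(\int_{\{G=t\}}|A|\,ds\Big)^2\le\int_{\{G=t\}}\frac{|A|^2}{|\nabla G|}\,ds .$$
Lemma \ref{hol} and the coarea formula now give
$$|v(x)|=\Big|\int_\Omega GK\,d\mu_g\Big|=\Big|\int_0^\infty\!\!\int_{\{G\ge t\}}K\,d\mu_g\,dt\Big|\le\frac{\pi\eps}{4\sin\pi\eps}\int_\Omega|A|^2d\mu_g\le\log\Lambda .$$
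Consequently $\int_\Omega|\nabla v|^2=\int_\Omega Kv\le2\pi\eps\log\Lambda$.

Exhaust $M$ by such domains. Any two of the solutions differ by a harmonic function bounded by $2\log\Lambda$, so a subsequence converges in $C^\infty_{loc}$. The limit $v$ satisfies $-\Delta_gv=K$ on $M$ and the same two bounds. Thus $h=e^{-2v}g$ is flat. In Euclidean coordinates for $h$,
$$\partial_j\partial_lF=A_{jl}+\partial_jv\,\partial_lF+\partial_lv\,\partial_jF-\delta_{jl}\sum_s\partial_sv\,\partial_sF ,$$
so $|D^2F|^2=e^{4v}|A|_g^2+4e^{2v}|Dv|^2$. Integrating, we obtain
$$\int_M|\nabla^2_hF|_h^2\,d\mu_h\le\Lambda^2\int_M\big(|A|^2+4|\nabla v|^2\big)\,d\mu_g\le E. \qedhere$$
\end{proof}

\subsection{The flat metric does not collapse}
From now on, distances and geodesic balls refer to $h$. In particular $F$ is $\Lambda$-Lipschitz.

\begin{prop}\label{inj}
Suppose also that $F:M\to B_R$ is proper, and put $\rho=R-|F|$. There is $c=c(\eps)\in(0,\frac1{8\Lambda})$ such that, for every $x\in M$, the exponential map at $x$ is a distance-preserving map of $D_{4c\rho(x)}$ onto the geodesic ball of the same radius about $x$.
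\end{prop}

\begin{proof}
Put $\delta=\rho(x)/\Lambda$. By properness, closed balls about $x$ of radius less than $\delta$ are compact. Hence the exponential map $\psi:D_\delta\to M$ is defined, and each point at distance less than $\delta$ from $x$ is reached by a minimizing geodesic. Since $h$ is flat, $\psi$ is a local isometry, and we take it to preserve orientation. Set $\eta=(C_0\Lambda)^{-2}$, fix an integer $N>E/\eta$, and put $r=\delta/(4N)$.

\medskip
\emph{Step 1. A disk with small energy.}
Since $M$ is connected and noncompact, a minimizing geodesic of length $\delta/2$ starts at $x$. The $N$ balls of radius $r$ centered on it at distances $0,2r,\dots,2(N-1)r$ from $x$ are disjoint. One of them carries less than $\eta$ of the integral of $|\nabla_h^2F|^2$. So there is $z\in D_{\delta/2}$ with
$$\int_{\psi(D_r(z))}|\nabla_h^2F|^2\,d\mu_h<\eta .$$

\emph{Step 2. $\psi$ is injective on $D_r(z)$.}
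Otherwise let $D_t(z)$, $t<r$, be the largest concentric disk on which $\psi$ is injective. Since $\psi$ is a local homeomorphism, there are distinct $a,b\in\partial D_t(z)$ with $\psi(a)=\psi(b)$. One of the two half-disks with diameter $[a,b]$ lies in $\overline{D_t(z)}$; call it $Q$. The map $f=F\circ\psi$ satisfies $f(a)=f(b)$, and $\int_Q|D^2f|^2<\eta$ because $\psi$ is injective in the interior of $Q$. For $e=(b-a)/|b-a|$ we have $|Df\,e|\ge\Lambda^{-1}$ everywhere. Then \eqref{sob} gives the contradiction
$$\Lambda^{-1}\le\frac1{|Q|}\int_Q|Df-P|+|Pe|\le C_0\|D^2f\|_{L^2(Q)}<\Lambda^{-1}.$$

\emph{Step 3. $\psi$ is injective on $D_{r/4}$.}
Suppose $\psi(a)=\psi(b)$ for distinct $a,b\in D_{r/4}$. There is a rigid motion $Tw=\alpha w+\beta$ with $Ta=b$ and $\psi\circ T=\psi$ near $a$. Since $|\beta|\le|a|+|b|<r/2$, we have $T(D_{\delta/2})\subset D_\delta$. The local isometries $\psi\circ T$ and $\psi$ therefore agree on all of $D_{\delta/2}$.

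As $\psi$ is locally injective and $T$ is not the identity, $T$ has no fixed point in $D_{\delta/2}$. Hence $|\alpha-1|\,\delta/2\le|\beta|$, and
$$0<|Tz-z|\le|\alpha-1|\,|z|+|\beta|\le2|\beta|<r .$$
But $\psi(Tz)=\psi(z)$, which contradicts Step 2.

\medskip
A path between two points of $\psi(D_{r/8})$ that leaves $\psi(D_{r/4})$ has length at least $r/4$. So $\psi$ preserves distances on $D_{r/8}$, and we may take $c=1/(128N\Lambda)$.
\end{proof}

\section{Intrinsic and extrinsic convergence}\label{conv}

Let $F_k:M_k\to B_R$ be as in Theorem \ref{main}. Each $M_k$ is noncompact because $\Sigma_k$ is open. Let $h_k$ be the flat metric of Proposition \ref{flat}, and put $\rho_k=R-|F_k|$. Then $\mu_{h_k}(M_k)\le\Lambda^2VR^2$.

\subsection{Intrinsic convergence}

\begin{prop}\label{intr}
After passing to a subsequence, there are a flat surface $\hat\Sigma$, possibly disconnected, a point $p\in\hat\Sigma$, and a proper continuous map $F:\hat\Sigma\to B_R$ with $F(p)=0$. There are also countably many disks $D^i$ and oriented isometric charts $\psi_{k,i}:D^i\to M_k$ and $\psi_i:D^i\to\hat\Sigma$, covering $M_k$ and $\hat\Sigma$, with the following properties.
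\begin{enumerate}[$(a)$]
\item $\psi_{k,i}^{-1}\circ\psi_{k,j}\to\psi_i^{-1}\circ\psi_j$ smoothly on compact subsets of the domain of the limit.
\item $F_k\circ\psi_{k,i}\to F\circ\psi_i$ uniformly.
\item There are increasing open sets $\Omega_k$ exhausting $\hat\Sigma$ and smooth embeddings $\Phi_k:\Omega_k\to M_k$ with $\Phi_k(p)=p_k$, such that $\sigma_{k,i}:=\psi_{k,i}^{-1}\circ\Phi_k\circ\psi_i\to\mathrm{id}$ in $C^\infty_{loc}(D^i)$.
\item For each $r<R$ there is a compact $S\subset\hat\Sigma$ with $F_k^{-1}(B_r)\subset\Phi_k(S)$ for large $k$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Charts.}
For each integer $m\ge1$, choose a maximal $(cR/m)$-separated subset of $\{\rho_k\ge R/m\}$ containing $p_k$. By Proposition \ref{inj}, the balls of radius $cR/(2m)$ about its points are disjoint Euclidean disks. The area bound therefore bounds their number independently of $k$. Allowing repetitions, we label the points $x_{k,i}$, $i\in I_m$, where the finite sets $I_m$ are disjoint and independent of $k$. We arrange that $0\in I_1$ and $x_{k,0}=p_k$.

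For $i\in I_m$ put $r_i=cR/m$ and $D^i=D_{4r_i}$, and let $\psi_{k,i}:D^i\to M_k$ be the exponential map at $x_{k,i}$ in a positive orthonormal frame. It preserves distances, its image is the ball of radius $4r_i$ about $x_{k,i}$, and
\begin{equation}\label{cover}
\{\rho_k\ge R/m\}\subset\bigcup_{i\in I_m}\psi_{k,i}(D_{r_i}),\qquad \rho_k\circ\psi_{k,i}\ge\frac R{2m}\quad(i\in I_m).
\end{equation}

\emph{Step 2. The limit surface.}
On the disjoint union of the $D^i$ consider the pseudometrics
$$d_k(z,w)=\min\{R,\dist(\psi_{k,i}(z),\psi_{k,j}(w))\},\qquad z\in D^i,\ w\in D^j .$$
The functions $d_k$ and $F_k\circ\psi_{k,i}$ are uniformly bounded and uniformly Lipschitz. By Arzel\`a--Ascoli they converge along a subsequence, uniformly on each $D^i\times D^j$ and each $D^i$. Let $d=\lim d_k$, let $\hat\Sigma$ be the metric space obtained by identifying points at distance zero, and let $\psi_i:D^i\to\hat\Sigma$ be the natural maps. They preserve distances. Since each $F_k$ is $\Lambda$-Lipschitz, the limits of the $F_k\circ\psi_{k,i}$ define a continuous map $F$ on $\hat\Sigma$ satisfying $(b)$. Put $p=\psi_0(0)$.

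Suppose $d(\psi_j(w),\psi_i(0))<4r_i$. For large $k$ we then have $\psi_{k,j}(w)=\psi_{k,i}(z_k)$, and $\lim|z_k|<4r_i$. Every cluster point $z$ of $(z_k)$ satisfies $\psi_i(z)=\psi_j(w)$. Thus $\psi_i(D^i)$ is the open ball of radius $4r_i$ about $\psi_i(0)$, and
$$T^k_{ij}:=\psi_{k,i}^{-1}\circ\psi_{k,j}\ \longrightarrow\ T_{ij}:=\psi_i^{-1}\circ\psi_j$$
pointwise. By the uniform convergence of $d_k$, each compact subset of the domain of $T_{ij}$ lies in the domain of $T^k_{ij}$ for large $k$. Each $T^k_{ij}$ preserves distances and orientation, so it is the restriction of a rigid motion. Hence the same is true of $T_{ij}$, and the convergence is smooth. This makes $\hat\Sigma$ an oriented flat surface and proves $(a)$.

\medskip
\emph{Step 3. Properness.}
By \eqref{cover}, $F$ takes values in $B_R$. Suppose $|F(\psi_j(w))|<R-R/m$. By \eqref{cover} again, there is $i\in I_m$ with $\psi_{k,j}(w)\in\psi_{k,i}(D_{r_i})$ for infinitely many $k$. Then $\psi_j(w)\in\psi_i(\overline{D_{r_i}})$. So
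$$\{|F|<R-R/m\}\subset\bigcup_{i\in I_m}\psi_i(\overline{D_{r_i}}).$$
The right side is compact, so $F$ is proper.

\medskip
\emph{Step 4. Gluing.}
By Step 3, the sets $\psi_i(D_{2r_i})$ cover $\hat\Sigma$. Take a subordinate locally finite partition of unity $\{\lambda_i\}$ with $\lambda_0(p)=1$. On a fixed compact set and for large $k$, the points $\psi_{k,i}\psi_i^{-1}(x)$ with $\lambda_i(x)>0$ are uniformly close to each other. Let $\Phi_k(x)$ be their convex combination with weights $\lambda_i(x)$. In the $j$-th charts this reads
$$\sigma_{k,j}(z)=\sum_i\lambda_i(\psi_j(z))\;T^k_{ji}T_{ij}(z).$$
The definition does not depend on $j$, because the transition maps of $M_k$ are affine. Clearly $\Phi_k(p)=p_k$. The rigid motions $T^k_{ji}T_{ij}$ tend to the identity, so $\sigma_{k,j}\to\mathrm{id}$ in $C^\infty_{loc}(D^j)$. In particular, $\Phi_k$ is a local diffeomorphism on a given compact set for large $k$.

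It is also injective there for large $k$. Otherwise, along a subsequence, $\Phi_k(x_k)=\Phi_k(y_k)$ with $x_k\ne y_k$, $x_k\to\psi_i(z)$ and $y_k\to\psi_j(w)$. Then $d_k(z,w)\to0$, so the two limits coincide. This is impossible, since $\sigma_{k,i}$ is injective on a fixed disk about $z$ for large $k$. Letting $\Omega_k$ grow slowly enough, and discarding finitely many $k$, we obtain $(c)$.

Finally, for fixed $i$ and large $k$, the map $\sigma_{k,i}$ moves the points of $\overline{D_{2r_i}}$ by less than $r_i$. By Brouwer's theorem it maps this disk onto a set containing $D_{r_i}$. Together with \eqref{cover}, this proves $(d)$ with $S=\bigcup_{i\in I_m}\psi_i(\overline{D_{2r_i}})$, for any $m$ such that $R-R/m\ge r$.
\end{proof}

\subsection{Extrinsic convergence}

\begin{prop}\label{extr}
The maps $F_k\circ\Phi_k$ converge to $F$ weakly in $W^{2,2}_{loc}(\hat\Sigma)$ and strongly in $W^{1,q}_{loc}(\hat\Sigma)$ for all $q<\infty$. Moreover, $dF\otimes dF$ agrees almost everywhere with a continuous conformal metric $g$.
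\end{prop}

\begin{proof}
Fix $i$, and write $f_k=F_k\circ\psi_{k,i}$ and $f=F\circ\psi_i$. By Proposition \ref{flat}, the $f_k$ are bounded in $W^{2,2}(D^i)$, and they converge uniformly to $f$. By $(c)$, the same holds on compact subsets of $D^i$ for $F_k\circ\Phi_k\circ\psi_i=f_k\circ\sigma_{k,i}$. Rellich's theorem gives the asserted convergence for both sequences.

We have $df_k\otimes df_k=e^{2v_k}|dz|^2$ with $|v_k|\le\log\Lambda$. In the limit, $df\otimes df=e^{2v}|dz|^2$ with $|v|\le\log\Lambda$. Hence $v=\log|\partial_1f|$ and $e_j=e^{-v}\partial_jf$ belong to $W^{1,2}\cap L^\infty$. Differentiating $\partial_jf\cdot\partial_lf=e^{2v}\delta_{jl}$ gives $\partial_1v=e_2\cdot\partial_2e_1$ and $\partial_2v=-e_2\cdot\partial_1e_1$. Therefore
$$\Delta v=\partial_1e_2\cdot\partial_2e_1-\partial_2e_2\cdot\partial_1e_1 ,$$
and $v$ is continuous by Lemma \ref{wente}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
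Let $\Sigma$ be the component of $\hat\Sigma$ containing $p$, and restrict $F$, $g$ and $\Phi_k$ to it. Since $\Sigma$ is closed in $\hat\Sigma$, the map $F$ remains proper. So Proposition \ref{extr} gives $3)$. It also gives
$$\Phi_k^*g_k=d(F_k\circ\Phi_k)\otimes d(F_k\circ\Phi_k)\to g\quad\text{in }L^q_{loc}.$$
By $(c)$ and $(d)$, for large $k$ the map $\Phi_k^{-1}$ sends the component of $F_k^{-1}(B_r)$ through $p_k$ to a connected subset of $S$ containing $p$. This subset lies in the compact set $S\cap\Sigma$, which completes $1)$. The charts $\psi_{k,i}$ are holomorphic because $h_k$ is conformal to $g_k$, so $(a)$ and $(c)$ give $2)$. \qed

\section{Application and complements}\label{appl}

\subsection{Estimate of the isothermal radius}
\begin{proof}[Proof of Proposition \ref{iso}]
Apply Propositions \ref{flat} and \ref{inj} to the component of $F^{-1}(B_R)$ containing $x$. The map $z\mapsto\exp_x(4c\rho(x)z)$ is a conformal chart on the unit disk. Its image contains the $g$-ball of radius $4c\rho(x)/\Lambda$ about $x$. So we may take $\alpha(\eps)=4c/\Lambda$.
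\end{proof}

\subsection{Globally defined embeddings}\label{global}

\begin{prop}
If the limit $\Sigma$ in Theorem \ref{main} has finite genus, one may take $\Omega_k=\Sigma$.
\end{prop}

\begin{proof}
Exhaust $\Sigma$ by compact connected subsurfaces $S_k\subset\Omega_k$ which, for large $k$, carry all the genus and have no relatively compact complementary component. The closure of each component of $\Sigma\setminus S_k$ is then planar and noncompact, with one boundary circle. It therefore embeds in a thin outer collar of that circle, by a map equal to the identity near the circle. This gives an embedding $\Sigma\to\Omega_k$ that is the identity on $S_k$. Compose it with $\Phi_k$.
\end{proof}

The next example satisfies all the hypotheses of \cite[Theorem 1.2]{SZ}. It shows that the exhaustion cannot be dropped in general.

\begin{exam}
Let $n=3$ and $R=1$, and let $\tau>0$ be small. Take a smooth unit-speed plane curve $\gamma$ with $\gamma(s)=\sin s\,(\cos s,\sin s)$ for $s\ge0$, straight for $s\le-\tau$, and with curvature at most $2$ in absolute value. The surface
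$$Y_0=\{(\gamma(s),t):s<\pi/2,\ |\gamma(s)|^2+t^2<1\}$$
contains $0$ and has total curvature $\int_0^{\pi/2}8\cos s\,ds+O(\tau)=8+O(\tau)$.

At $(0,1,0)$ the cylinder $\gamma\times\R$ is tangent to the unit sphere. Write them there as graphs of $u$ and $w$ over the tangent plane. Replace $u$ by $w+\chi(u-w)$, where $0\le\chi\le1$ is a standard cutoff equal to $0$ on $D_\tau$ and to $1$ outside $D_{2\tau}$. The second derivatives stay bounded as $\tau\to0$. Adjoin to the deformed $Y_0$ the spherical cap over $D_\tau$.

In the cap, choose infinitely many disjoint closed disks, away from the closure of the deformed $Y_0$ and converging to a point on the rim. Glue to each a second open copy of itself, crosswise along two slits, and delete the branch points. We obtain a connected surface $Y$ of infinite genus and an immersion $\iota:Y\to\overline{B_1}$. It has finite area and total curvature $8+O(\tau)$, and $|\iota|\to1$ at infinity.

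Choose $\varphi>0$ tending to zero at infinity and small in the fine $C^2$ topology. Then $F=(1-\varphi)\iota$ is a proper immersion into $B_1$ with finite area and total curvature less than $9<4\pi$. Let $\Sigma_k$ be the component of $\{|F|<1-1/k\}$ through the point of $Y_0$ at the origin, and put $F_k=F/(1-1/k)$. These surfaces have finite genus. They satisfy the hypotheses of Theorem \ref{main}, and the isothermal radius bound by Proposition \ref{iso}.

Let $F':\Sigma'\to B_1$ be any proper limit of a subsequence, with embeddings $\Phi_k$. Since $F$ is a proper smooth immersion, the $\Phi_k$, viewed as maps into $Y$, subconverge locally uniformly and in $W^{1,q}_{loc}$ to a map $\Phi$ with $F\circ\Phi=F'$. This map is proper, nonconstant, and holomorphic or antiholomorphic. So $\Sigma'$ is a finite branched cover of $Y$ and has infinite genus. It embeds in no $\Sigma_k$.
\end{exam}

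\begin{thebibliography}{99}
\bibitem{H} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.
\bibitem{KL} E. Kuwert and Y. Li, \emph{$W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$}, Comm. Anal. Geom. 20 (2012), 313--340.
\bibitem{L} J. Langer, \emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental form}, Math. Ann. 270 (1985), 223--234.
\bibitem{McS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.
\bibitem{MS} S. M\"uller and V. \v{S}ver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. 42 (1995), 229--258.
\bibitem{Pe} S. Peters, \emph{Cheeger's finiteness theorem for diffeomorphism classes of Riemannian manifolds}, J. Reine Angew. Math. 349 (1984), 77--82.
\bibitem{P} P. Petersen, \emph{Riemannian geometry}, 2nd ed., Springer, 2006.
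\bibitem{PT} P. I. Plotnikov and J. F. Toland, \emph{A proof of H\'elein's conjecture on boundedness of conformal factors when $n=3$}, arXiv:2010.15017.
\bibitem{Sch} R. Sch\"atzle, \emph{Estimation of the conformal factor under bounded Willmore energy}, Math. Z. 274 (2013), 1341--1383.
\bibitem{LS} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.
\bibitem{SZ} J. Sun and J. Zhou, \emph{A Gromov-Hausdorff convergence theorem of surfaces in $\R^n$ with small total curvature}, arXiv:1904.02590.
\bibitem{SZ2} J. Sun and J. Zhou, \emph{Gromov-Hausdorff convergence theory of surfaces}, arXiv:2009.00066.
\bibitem{T} P. Topping, \emph{The optimal constant in Wente's $L^\infty$ estimate}, Comment. Math. Helv. 72 (1997), 316--328.
\bibitem{Toro} T. Toro, \emph{Surfaces with generalized second fundamental form in $L^2$ are Lipschitz manifolds}, J. Differential Geom. 39 (1994), 65--101.
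\bibitem{W} H. Wente, \emph{An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl. 26 (1969), 318--344.
\end{thebibliography}
\end{document}
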